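\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sn}{\par\smallskip\noindent}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Kb}{\overline{K}}

\begin{document}
\title[Transcendence degree of maximal immediate extensions]
{The transcendence degree of maximal immediate extensions of valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We prove that over any closed subfield, a nontrivially valued maximal field $M$ is either algebraic of bounded degree or of transcendence degree $|M|$. The same is true for complete fields whose value group has countable cofinality. This replaces the four criteria of Blaszczok and Kuhlmann for infinite transcendence degree of maximal immediate extensions by a single weaker one, and it gives the exact transcendence degree. It also answers their question on transcendental extensions of maximal fields. Under a sharp finiteness condition on value group and residue field, we show that either the completion of the henselization is maximal, or every maximal immediate extension $M$ has transcendence degree $|M|$.
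\end{abstract}
\maketitle

\section{Introduction}
For a valued field $(K,v)$ we write $vK$ for the value group, $Kv$ for the residue field, $K^h$ for the henselization and $K^c$ for the completion. Valuations may have any rank, and $p$ always stands for the characteristic exponent of the residue field. General references are \cite{EP,W}.

An extension of valued fields is \textbf{immediate} if it enlarges neither the value group nor the residue field. A valued field without proper immediate extensions is \textbf{maximal}. By a theorem of Krull, each valued field has an immediate extension which is maximal. The transcendence degree of such extensions governs which valuations exist on rational function fields; see \cite{Ku}.

Extending a method of MacLane and Schilling \cite{MS}, Blaszczok and Kuhlmann proved the following in \cite[Theorem~1.1]{BK}. Let $(L|K,v)$ have finite transcendence degree, let $v$ be nontrivial on $L$, and suppose that we are in one of these cases:
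\sn
(C1) \ $vL/vK$ has an element of infinite order, or $Lv|Kv$ is not algebraic;
\sn
(C2) \ the orders of the elements of $vL/vK$ are unbounded, or $vL/vK$ has an infinite torsion subgroup in which all orders are prime to $p$;
\sn
(C3) \ the degrees over $Kv$ of the elements of $Lv$ are unbounded;
\sn
(C4) \ $L_0^h|K^h$ is infinite for some separable-algebraic subextension $L_0|K$ of $L|K$, the henselizations being taken in $L^h$.
\sn
Then all maximal immediate extensions of $L$ have infinite transcendence degree over $L$, and so does $L^c$ if $vL$ has countable cofinality.

We will derive a stronger result from a dichotomy in which value groups and residue fields are not compared at all. A field extension is \textbf{of bounded degree} if it is algebraic and the degrees of its elements have a common finite bound. In characteristic $0$ this just means that it is finite.

\begin{theorem}\label{dich}
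Take a nontrivially valued field $(M,v)$ which is maximal, or which is complete with $vM$ of countable cofinality. Let $K$ be a subfield that is closed in the valuation topology of $M$. Then either $M|K$ is of bounded degree, or
\[
\trdeg M|K\>=\>|M|\>\geq\>2^{\aleph_0}.
\]
\end{theorem}

Closedness is needed. If we take a transcendence basis of $\F_p((t))|\F_p$ containing $t$ and delete $n$ of its other elements, then the rest generates a dense subfield over which $\F_p((t))$ has transcendence degree $n$.

The theorem of Blaszczok and Kuhlmann now takes the following form.

\begin{theorem}\label{main}
Take an extension $(L|K,v)$ with $v$ nontrivial on $L$, and let $\Kb$ be the closure of $K$ in $L^c$. Let $M$ be a maximal immediate extension of $L$; if $vL$ has countable cofinality, then we also allow $M=L^c$.
\sn
a) \ Assume that $\trdeg L|K<|M|$, as is the case whenever $\trdeg L|K<2^{\aleph_0}$. If the compositum $L.\Kb$ is not of bounded degree over $\Kb$, then $\trdeg M|L=|M|$.
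\sn
b) \ The condition on $L.\Kb$ holds in each of the cases (C1)--(C4), and also in the
\sn
\underline{transcendental case}: \ some element of $L$ is transcendental over $\Kb$;
\sn
\underline{characteristic zero case}: \ $\chara K=0$, and $vL/vK$ or $Lv|Kv$ is infinite.
\sn
c) \ If $vL$ has uncountable cofinality and $\trdeg L|K\leq\aleph_0$, then $L^c$ is algebraic over $L.\Kb$.
\end{theorem}

The value $|M|$ is the largest possible. The transcendental case includes immediate extensions $K(x)|K$ of complete fields, to which none of (C1)--(C4) applies. Part c) shows that the cofinality assumption for the completion cannot be removed.

Suppose now that $K$ is maximal and that $L|K$ is transcendental of finite transcendence degree. In \cite[Theorem~1.6]{BK}, infinite transcendence degree of the maximal immediate extensions of $L$ is obtained when $Lv|Kv$ is separable-algebraic and $vL/vK$ is a torsion group with orders prime to $p$. The general case is left open there. It is settled by the next theorem, which also shows that over a maximal field our criterion is necessary and sufficient if all maximal extension fields are admitted. As in \cite{BK}, we consider the condition
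\begin{equation}\label{fin}
(vK:pvK)\,[Kv:Kv^p]\><\>\infty .
\end{equation}

\begin{theorem}\label{overmax}
Take a maximal field $(K,v)$ and an extension $(L|K,v)$ with $v$ nontrivial on $L$ and $\trdeg L|K<2^{\aleph_0}$.
\sn
a) \ If $L|K$ is not of bounded degree, in particular if it is transcendental, then $\trdeg M|L=|M|$ for every maximal field $(M,v)$ extending $(L,v)$, immediate or not.
\sn
b) \ If $L|K$ is of bounded degree, then some algebraic extension of $L$ is maximal. If moreover $\chara K=0$ or (\ref{fin}) holds, then $L|K$ is finite and $L$ is maximal.
\end{theorem}

One would like the algebraic extension in b) to be immediate. This cannot always be achieved:

\begin{theorem}\label{example}
For each prime $p$ there are a maximal field $(K,v)$ of characteristic $p$ and a field $L$ with $K\subseteq L\subseteq K^{1/p^2}$ such that $\trdeg M|L=|M|$ for every maximal immediate extension $M$ of $L$. No such example exists with $L\subseteq K^{1/p}$.
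\end{theorem}

The purely inseparable extensions constructed for \cite[Theorem~1.4\,c)]{BK} have unbounded exponent, so they fall under part a) of Theorem~\ref{overmax}.

Finally, we dispense with the base field $K$ and ask for the transcendence degree in terms of $L$ alone. For an ordered abelian group $\Gamma$ and a field $k$ of characteristic exponent $p$, we use the following weakening of (\ref{fin}):
\begin{equation}\label{locfin}
\begin{array}{c}
[k:k^p]<\infty,\text{ and each bounded subset of $\Gamma$}\\
\text{meets only finitely many cosets of $p\Gamma$.}
\end{array}
\end{equation}
It always holds when $\chara k=0$.

\begin{theorem}\label{class}
a) \ Take a nontrivially valued field $(L,v)$ whose value group and residue field satisfy (\ref{locfin}), or which has characteristic $0$ and rank $1$. If $(L^h)^c$ is maximal, then it is the only maximal immediate extension of $L$, up to isomorphism over $L$. If it is not maximal, then $\trdeg M|L=|M|$ for every maximal immediate extension $M$ of $L$.
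\sn
b) \ If $\Gamma$ is not cyclic and (\ref{locfin}) fails, then there is a complete henselian field with value group $\Gamma$ and residue field $k$ which is not maximal, but has an algebraic maximal immediate extension.
\end{theorem}

Complete fields with value group $\Z$ are maximal. So we have found exactly the pairs $(\Gamma,k)$ for which the alternative in a) holds for all valued fields.

\begin{corollary}\label{two}
All maximal immediate extensions of a nontrivially valued field $(L,v)$ have the same cardinality $\mu$, and each has transcendence degree $\mu$ or $\trdeg L^c|L$ over $L$. If $\chara L=0$, or if $vL$ and $Lv$ satisfy (\ref{locfin}), then they all have the same transcendence degree.
\end{corollary}

Without these assumptions, two different transcendence degrees do occur, by \cite[Theorem~1.5]{BK}. When (\ref{locfin}) fails, we have no intrinsic description of the complete fields that admit an algebraic maximal immediate extension.

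\smallskip
Let us indicate related work and the origin of our tools. Fields with a maximal immediate extension of finite transcendence degree are studied further in \cite{BK2}. We could not consult that paper and do not use it. As we recall them, its structure and uniqueness theorems concern $p$-divisible value groups and perfect residue fields, a special case of (\ref{locfin}). Maximal immediate extensions of finite degree were investigated by V\'amos \cite{V} and Couchot \cite{C}. Their results are close to Proposition~\ref{descent} below, for which we give an independent proof.

The use of Baire's theorem to bound the degrees in a complete algebraic extension is classical; see Kaplansky \cite{Ka2}. Series with rapidly shrinking terms are the method of \cite{MS} and \cite{BK}, and go back to Liouville. To reach the cardinal $|M|$, we evaluate one such power series at all points of the valuation ring of $K$; this resembles the Liouville functions of Wilkie \cite{Wi}. When the series does not converge, we sum it by means of Ingleton's Hahn--Banach theorem \cite{I}.

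\section{Preliminaries}
We write $\cO_K$ for the valuation ring of $(K,v)$ and $\cM_K$ for its maximal ideal. The set $\N$ does not contain $0$.

\subsection{Balls and maximal fields}\label{ssmax}
A \textbf{ball} in $K$ is a set
\[
B(a,\gamma)\>=\>\{x\in K\mid v(x-a)\geq\gamma\}\qquad(a\in K,\ \gamma\in vK),
\]
and $\gamma$ is its \textbf{radius}. Thus smaller balls have larger radii. Two balls that meet are comparable. Kaplansky's characterization of maximal fields by pseudo Cauchy sequences \cite[Theorem~4]{Ka} is equivalent to the statement that $K$ is maximal if and only if every chain of balls in $K$ has a common point.

We use the following standard facts (see \cite{W} and \cite{BK}). Maximal fields are complete and henselian. If $K$ is maximal and $F|K$ is finite, then $F$ is maximal and $[F:K]=(vF:vK)[Fv:Kv]$. If $K$ is maximal of positive characteristic, then by the Frobenius isomorphism, so are $K^p$ and $K^{1/p}$. Applying the degree formula to the finite subextensions of $K|K^p$, we obtain:

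\begin{lemma}\label{pdeg}
If a maximal field $K$ of positive characteristic satisfies (\ref{fin}), then $[K:K^p]<\infty$.
\end{lemma}

If $M$ is a maximal immediate extension of $L$, then the closure of $L$ in $M$ is a completion of $L$, and we identify it with $L^c$. The closure of a subfield in any valued field is an immediate extension of that subfield.

\begin{lemma}\label{closed}
A maximal field $K$ is closed in every valued extension field.
\end{lemma}
\begin{proof}
Suppose that $x\notin K$ lies in the closure of $K$. For each $c\in K$ there is $c'\in K$ with $v(x-c')>v(x-c)$, whence $v(x-c)=v(c'-c)\in vK$. So the balls $B(c,v(x-c))$, $c\in K$, form a chain in $K$ without a common point.
\end{proof}

The next result is \cite[Lemma~2.12]{BK}. It is needed only for Theorem~\ref{example}.

\begin{lemma}\label{pimm}
Let $K$ be henselian of positive characteristic and let $(K(a)|K,v)$ have degree $p$. If $a$ is a pseudo limit of a pseudo Cauchy sequence in $K$ that has no pseudo limit in $K$, then the extension is immediate.
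\end{lemma}

\subsection{Extensions of bounded degree}
\begin{lemma}\label{bdd}
Let $F|K$ be of bounded degree and let $S$ be the separable closure of $K$ in $F$. Then $S|K$ is finite. If $\chara K=0$, then $F=S$. Otherwise, $F^q\subseteq S$ for some power $q$ of $\chara K$.
\end{lemma}
\begin{proof}
Let $n$ bound the degrees. The finite subextensions of $S|K$ are simple, so $[S:K]\leq n$. In positive characteristic, any power $q\geq n$ will do.
\end{proof}

\subsection{Coarsenings}
A convex subgroup $H$ of $vK$ determines a coarsening $w$ of $v$ with value group $vK/H$. We write $K_H$ for the field $Kw$ with the valuation induced by $v$. Its value group is $H$ and its residue field is $Kv$. If $K$ is henselian, then so are $K_H$ (\cite[Corollary~4.1.4]{EP}) and $K^c$ (\cite[Theorem~32.19]{W}).

\begin{lemma}\label{coarse}
The field $K_H$ is maximal if and only if every chain of balls in $K$ whose radii lie in a single coset of $H$ has a common point.
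\end{lemma}
\begin{proof}
Given such a chain, fix a member $B(c,vb)$, discard the larger members, and apply the map $x\mapsto(x-c)/b$. Now the radii lie in $H$ and the centers lie in the valuation ring of $w$. The balls of this kind are exactly the preimages of the balls of $K_H$ under the residue map of $w$.
\end{proof}

\subsection{Two facts from linear algebra}
The following lemmas are well known in rank $1$. We give the usual proofs, because we need arbitrary rank and cannot assume $vK$ to be cofinal in $vM$.

\begin{lemma}\label{norm}
Take a closed subfield $K$ of a complete nontrivially valued field $M$, and $K$-linearly independent elements $u_1,\ldots,u_n\in M$. Then there is $\gamma\in vM$ such that
\begin{equation}\label{eqnorm}
v\sum_i c_iu_i\>\leq\>\gamma+\min_i vc_i\qquad\text{for all }c_1,\ldots,c_n\in K.
\end{equation}
Any $u'_1,\ldots,u'_n\in M$ with $v(u'_i-u_i)>\gamma$ are again $K$-linearly independent.
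\end{lemma}
\begin{proof}
For $n=1$ take $\gamma=vu_1$. Let $n>1$ and suppose that $\gamma'$ works for $u_1,\ldots,u_{n-1}$. If a net in $V=Ku_1+\ldots+Ku_{n-1}$ converges in $M$, then its coordinates are Cauchy nets by (\ref{eqnorm}). They converge in $M$, and their limits lie in $K$. Hence $V$ is closed, and there is $\beta\in vM$ with $v(u_n-z)\leq\beta$ for all $z\in V$. In particular, $vu_n\leq\beta$.

For $y=\sum_i c_iu_i\neq0$ it follows that $vc_n\geq vy-\beta$. Therefore $v(y-c_nu_n)\geq vy-\beta+vu_n$, and so $vc_i\geq vy-\beta+vu_n-\gamma'$ for $i<n$. We can thus take $\gamma=\max\{\beta,\beta-vu_n+\gamma'\}$.

If not all $c_i$ are zero, then $v\sum_i c_i(u'_i-u_i)>\gamma+\min_i vc_i\geq v\sum_i c_iu_i$, so that $\sum_i c_iu'_i\neq0$.
\end{proof}

\begin{lemma}[after Ingleton \cite{I}]\label{HB}
Take a subfield $K$ of a maximal field $M$ and a $K$-vector space $E$. Let $(E_\gamma)_{\gamma\in vM}$ be a decreasing family of additive subgroups of $E$ with $cE_\gamma\subseteq E_{\gamma+vc}$ for all $c\in K^\times$. Call a $K$-linear map $\varphi$ from a subspace $E'\subseteq E$ to $M$ \textbf{contracting} if $v\varphi(g)\geq\gamma$ whenever $g\in E'\cap E_\gamma$. Then every contracting map extends to a contracting map on $E$.
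\end{lemma}
\begin{proof}
By Zorn's Lemma it is enough to extend $\varphi$ to $E'+Kg$ for one $g\notin E'$. Consider the balls $B(\varphi(h),\gamma)$ with $h\in E'$ and $g-h\in E_\gamma$. If $(h,\gamma)$ and $(h',\gamma')$ are two such pairs and $\gamma\leq\gamma'$, then $h-h'\in E_\gamma$, so $\varphi(h')\in B(\varphi(h),\gamma)$. Hence the balls form a chain. Let $\varphi(g)$ be a common point, or $0$ if there are no such pairs. If $c\in K^\times$, $h\in E'$ and $c(g-h)\in E_\gamma$, then $g-h\in E_{\gamma-vc}$, and so $v\varphi(c(g-h))\geq\gamma$.
\end{proof}

\section{Algebraic independence over closed subfields}
In this section we prove Theorems~\ref{dich} and~\ref{main}. Call a finite tuple \textbf{$d$-independent} over $K$ if no nonzero polynomial over $K$ of total degree at most $d$ vanishes on it. This property is inherited by subtuples and preserved by invertible $K$-linear transformations of the tuple. Applying Lemma~\ref{norm} to the monomials of degree at most $d$, which are continuous functions of the tuple, we obtain:

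\begin{lemma}\label{open}
If $K$ is a closed subfield of a complete nontrivially valued field $M$, then for all $n$ and $d$, the tuples that are $d$-independent over $K$ form an open subset of $M^n$.
\end{lemma}

For the next two lemmas, let $M$ and $K$ be as in Theorem~\ref{dich}. Fix a sequence $(\rho_d)_{d\in\N}$ in $vM$, which we take to be increasing and cofinal if $M$ is not maximal. In both cases:
\begin{equation}\label{baire}
\begin{array}{c}
\text{if $B_1\supseteq B_2\supseteq\ldots$ are balls and $B_d$ has radius $\geq\rho_d$ for all $d$,}\\
\text{then these balls have a common point.}
\end{array}
\end{equation}

\begin{lemma}\label{inf}
If $\trdeg M|K$ is finite, then $M|K$ is of bounded degree.
\end{lemma}
\begin{proof}
Choose a transcendence basis $x=(x_1,\ldots,x_n)$ of $M|K$ in $\cO_M$, where $n\geq0$. The sets
\[
Z_d\>:=\>\{y\in M\mid (x,y)\text{ is not $d$-independent over }K\}
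\]
cover $M$, and they are closed by Lemma~\ref{open}. If none of them contained a ball, we could choose balls $B_d$ as in (\ref{baire}) with $B_d\cap Z_d=\emptyset$, and their common point would lie in no $Z_d$. So there are $d\in\N$, $a\in M$ and $b\in M^\times$ with
\[
a+b\,\cO_M\>\subseteq\>Z_d\,.
\]

Suppose that $n\geq1$. Let $w$ be an extension to $M$ of the valuation of $K(x)$ that assigns to a nonzero polynomial the negative of its total degree. Each $y\in Z_d$ satisfies an equation $\sum_{i=0}^m f_iy^i=0$ with $f_i\in K[x]$ of degree at most $d$ and $f_m\neq0$. If $wy<-d$, then for all $i<m$,
\[
w(f_my^m)\>\leq\>m\,wy\><\>-d+i\,wy\>\leq\>w(f_iy^i),
\]
which is impossible. Hence $wy\geq-d$ on $Z_d$. But $a+bx_1^j\in Z_d$ for all $j\in\N$, and $w(a+bx_1^j)=wb-j$ for large $j$, since $wM\subseteq\Q$. This is a contradiction.

Thus $n=0$, and $Z_d$ consists of the elements of degree at most $d$ over $K$. Each $z\in\cO_M$ lies in $K(a,a+b,a+bz)$ and therefore has degree at most $d^3$. Every other element of $M$ is the inverse of such a $z$.
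\end{proof}

The following lemma is the step from infinite to maximal transcendence degree.

\begin{lemma}\label{series}
If $K$ and $\trdeg M|K$ are infinite, then there is a family $(y_c)_{c\in\cO_K}$ in $M$ which is algebraically independent over $K$.
\end{lemma}
\begin{proof}
We first choose $a_0,a_1,\ldots\in M$, algebraically independent over $K$ and with increasing values, such that $va_r\geq\rho_r$ for $r\geq1$ and such that for all $r\geq0$,
\begin{equation}\label{robust}
\begin{array}{c}
\text{every tuple $(a'_0,\ldots,a'_r)$ in $M$ with $v(a'_\ell-a_\ell)\geq va_{r+1}$ for all $\ell\leq r$}\\
\text{is $r$-independent over $K$.}
\end{array}
\end{equation}
Start with any transcendental $a_0$. Once $a_0,\ldots,a_r$ are chosen, Lemma~\ref{open} shows that (\ref{robust}) holds as soon as $va_{r+1}$ is large enough. The elements algebraic over $K(a_0,\ldots,a_r)$ form a proper subfield of $M$, and a proper subfield contains no ball $b\,\cO_M$ with $b\neq 0$. So a suitable $a_{r+1}$ exists.

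Let $E$ be the $K$-vector space spanned by all sequences $g=(g_j)_{j\geq0}$ with entries in $\cO_K$, and let $e_0,e_1,\ldots$ be the unit sequences. Set
\[
E_\gamma\>:=\>\{g\in E\mid v(g_ja_j)\geq\gamma\text{ for all }j\}\qquad(\gamma\in vM).
\]
There is a contracting $K$-linear map $\varphi:E\to M$ with $\varphi(e_j)=a_j$ for all $j$. If $M$ is maximal, this follows from Lemma~\ref{HB}, as the map so defined on the span of the $e_j$ is contracting. Otherwise, the values $va_j$ are cofinal in $vM$ and we take the convergent sum $\varphi(g)=\sum_j g_ja_j$. We define
\[
y_c\>:=\>\varphi(1,c,c^2,\ldots)\qquad(c\in\cO_K).
\]

Take distinct $c_0,\ldots,c_r\in\cO_K$. For $j\geq0$, let $\sum_{\ell=0}^r h_{\ell,j}X^\ell$ be the remainder of $X^j$ upon division by the monic polynomial $\prod_{i=0}^r(X-c_i)\in\cO_K[X]$. All $h_{\ell,j}$ lie in $\cO_K$, and the sequence $h_\ell:=(h_{\ell,j})_{j\geq0}$ agrees with $e_\ell$ in the places $j\leq r$. Hence $h_\ell-e_\ell\in E_{va_{r+1}}$, so the elements $a'_\ell:=\varphi(h_\ell)$ satisfy $v(a'_\ell-a_\ell)\geq va_{r+1}$. By (\ref{robust}), the tuple $(a'_0,\ldots,a'_r)$ is $r$-independent.

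Substituting $c_i$ for $X$ gives $c_i^j=\sum_\ell h_{\ell,j}c_i^\ell$ for all $j$. Since $\varphi$ is $K$-linear,
\[
y_{c_i}\>=\>\sum_{\ell=0}^r c_i^\ell\,a'_\ell\qquad(0\leq i\leq r).
\]
The Vandermonde matrix $(c_i^\ell)$ is invertible over $K$, so $(y_{c_0},\ldots,y_{c_r})$ is $r$-independent.

As $\cO_K$ is infinite, a given finite subset of $\cO_K$ can be enlarged to one with $r+1$ elements, for every large $r$. The corresponding elements $y_c$ are therefore $r$-independent for all $r$, that is, algebraically independent.
\end{proof}

We can now give the
\begin{proof}[\bf Proof of Theorem~\ref{dich}]
Each ball contains two disjoint balls of arbitrarily large radius. Building a binary tree of balls and applying (\ref{baire}) to its branches, we find that $|M|\geq2^{\aleph_0}$.

Assume that $M|K$ is not of bounded degree. Then $\tau:=\trdeg M|K$ is infinite by Lemma~\ref{inf}, so $|M|=\max\{|K|,\tau\}$. If $K$ is infinite, then $\tau\geq|\cO_K|=|K|$ by Lemma~\ref{series}. Hence $\tau=|M|$ in all cases.
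\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
a) The field $\Kb$ is closed in $M$, and $M|\Kb$ is not of bounded degree. By Theorem~\ref{dich},
\[
|M|\>=\>\trdeg M|L.\Kb+\trdeg L.\Kb|\Kb\>\leq\>\trdeg M|L+\trdeg L|K.
\]
Since $\trdeg L|K<|M|$, we obtain $\trdeg M|L=|M|$.

\smallskip
b) Suppose that all elements of $F:=L.\Kb$ have degree at most $n$ over $\Kb$. We show that none of the listed cases occurs. This is clear for the transcendental case. Recall that $\Kb|K$ is immediate. By the fundamental inequality, applied to $\Kb(a)|\Kb$ for $a\in L$, all orders in $vL/vK$ and all degrees in $Lv|Kv$ are at most $n$. This excludes (C1), (C3) and the first half of (C2).

Let $S$ be the separable closure of $\Kb$ in $F$. By Lemma~\ref{bdd}, $vS/vK$ is finite and $vF/vS$ is annihilated by a power of $p$. So every element of $vL/vK$ of order prime to $p$ lies in $vS/vK$, which excludes the second half of (C2). If $\chara K=0$, then $F=S$ is finite over $\Kb$, which excludes the characteristic zero case.

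For (C4) we work in a maximal immediate extension $M'$ of $L$, with $v$ extended to its algebraic closure. Let $K'\supseteq\Kb$ be the closure of $K^h$ in $M'$. If $a\in M'$ is algebraic over $K^h$ and has a conjugate $a'\neq a$, then for all $c\in K^h$ we have $v(a-c)=v(a'-c)$ and hence $v(a-c)\leq v(a-a')$. As $vM'$ is cofinal in its divisible hull, it follows that $a\notin K'$. So $K^h$ is separable-algebraically closed in $K'$, and separable irreducible polynomials over $K^h$ remain irreducible over $K'$. Thus $[K^h(a):K^h]=[K'(a):K']\leq n$ for all $a\in L_0$. By the Theorem of the Primitive Element, these fields $K^h(a)$ form a directed family. Their union is $L_0.K^h=L_0^h$, so $[L_0^h:K^h]\leq n$.

\smallskip
c) Choose a transcendence basis of $L.\Kb|\Kb$; it is at most countable. For each finite tuple $x$ of distinct basis elements and each $d$, the set of all $y\in L^c$ such that $(x,y)$ is not $d$-independent over $\Kb$ is closed, by Lemma~\ref{open}. The union of these sets is the relative algebraic closure of $L.\Kb$ in $L^c$. Since $vL$ has uncountable cofinality, countable unions of closed sets are closed. So this union is closed and contains $L$, hence it equals $L^c$.
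\end{proof}

\section{Extensions of a maximal base field}
\begin{proof}[\bf Proof of Theorem~\ref{overmax}]
a) By Lemma~\ref{closed} and Theorem~\ref{dich}, we have $\trdeg M|K=|M|\geq2^{\aleph_0}$. Since $\trdeg L|K<2^{\aleph_0}$, the assertion follows.

b) Let $S$ be the separable closure of $K$ in $L$. By Lemma~\ref{bdd} it is finite over $K$, hence maximal. In characteristic $0$ we have $L=S$. Otherwise, $L$ is contained in the maximal field $S^{1/q}$ for some power $q$ of $p$. If (\ref{fin}) holds, then $[S:S^p]=[K:K^p]<\infty$ by Lemma~\ref{pdeg}. So $S^{1/q}|K$ and $L|K$ are finite, and $L$ is maximal.
\end{proof}

In the following construction we give certain pseudo Cauchy sequences pseudo limits whose constant terms lie outside of the residue field. This forces unbounded degrees in every maximal immediate extension.

\begin{proof}[\bf Proof of Theorem~\ref{example}]
Set $k_1:=\F_p(\varepsilon_\alpha\mid\alpha<2^{\aleph_0})$ with indeterminates $\varepsilon_\alpha$, and $k:=k_1^p$. Consider the power series fields in the variable $t$,
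\[
K:=k^p((\Q))\>\subseteq\>N:=k((\Q))\>\subseteq\>\Omega:=k_1((\Q)).
\]
Then $K$ is maximal, $N=K^{1/p}$ and $\Omega=K^{1/p^2}$. The field $L_0:=K(k)$ has value group $\Q$ and residue field $k$. The coefficients of any one of its elements span a finite-dimensional $k^p$-vector space.

A \textbf{test series} is a series $\zeta=\sum_{j\in\N}u_jt^{\gamma_j}$ with $u_j\in k^\times$ and with exponents $\gamma_j$ that increase strictly and converge to $0$. Its partial sums $s_n$ form a pseudo Cauchy sequence in $L_0$, whose pseudo limits in $\Omega$ are the elements of $\zeta+\cO_\Omega$. There are $2^{\aleph_0}$ test series, and we enumerate them as $\zeta_\alpha$, $\alpha<2^{\aleph_0}$.

\sn
\underline{Construction of $L$}. We define an increasing chain of immediate extensions $L_\alpha$ of $L_0$ such that
\begin{equation}\label{inv}
L_\alpha\subseteq k(\varepsilon_\beta\mid\beta<\alpha)((\Q))
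\quad\text{and}\quad
L_\alpha\cap(N+\cM_\Omega)\subseteq L_0+\cM_\Omega\,.
\end{equation}
At limit ordinals we take unions. If $L_\alpha$ meets $\zeta_\alpha+\cO_\Omega$, we set $L_{\alpha+1}:=L_\alpha$. Otherwise we set $L_{\alpha+1}:=L_\alpha(c)$ with $c:=\zeta_\alpha+\varepsilon_\alpha$. As $c^p\in L_0$, this extension has degree $p$. The field $L_\alpha$ is algebraic over $K$ and thus henselian, so the extension is immediate by Lemma~\ref{pimm}.

We have to check the second inclusion in (\ref{inv}) for $L_\alpha(c)$. Applying $\partial/\partial\varepsilon_\alpha$ to the coefficients defines a derivation $D$ of $\Omega$. It vanishes on $N$ and on $L_\alpha$, maps $\cM_\Omega$ into itself, and satisfies $Dc=1$. Suppose that $g(c)\in N+\cM_\Omega$, where $g\in L_\alpha[X]$ has degree less than $p$. Then $g^{(i)}(c)=D^i(g(c))\in\cM_\Omega$ for $i\geq1$. The partial sums $s_n$ of $\zeta_\alpha$ satisfy $v(s_n-c)\to0$. So for large $n$,
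\[
g(s_n)-g(c)\>=\>\sum_{i=1}^{p-1}\frac{g^{(i)}(c)}{i!}\,(s_n-c)^i\>\in\>\cM_\Omega\,.
\]
Hence $g(s_n)\in L_\alpha\cap(N+\cM_\Omega)\subseteq L_0+\cM_\Omega$, and therefore $g(c)\in L_0+\cM_\Omega$.

Let $L$ be the union of all $L_\alpha$. For each test series $\zeta$ we can now choose $c(\zeta)\in L$ and $\varepsilon(\zeta)\in k_1$ with
\[
c(\zeta)\>\in\>\zeta+\varepsilon(\zeta)+\cM_\Omega\,.
\]
Suppose that $\xi_1,\ldots,\xi_n$ are test series with disjoint supports, and that the coefficients of each are $k^p$-linearly independent. We claim that
\begin{equation}\label{epsind}
\varepsilon(\xi_1)^p,\ldots,\varepsilon(\xi_n)^p\in k\ \text{ are $k^p$-linearly independent.}
\end{equation}
If not, then $\sum_i b_i\varepsilon(\xi_i)=0$ with $b_i\in k$ not all zero. Then $\sum_i b_ic(\xi_i)\in\sum_i b_i\xi_i+\cM_\Omega$, and (\ref{inv}) yields $\sum_i b_i\xi_i\in L_0+\cM_\Omega$. This is impossible, since the coefficients of $\sum_i b_i\xi_i$ at negative exponents span an infinite-dimensional $k^p$-vector space.

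\sn
\underline{The maximal immediate extensions of $L$}. Let $M$ be one of them, so $vM=\Q$ and $Mv=k$. For $m\geq0$, let $U_m$ be the set of all $u\in k$ such that for every $\delta>0$ there is $y\in M$ with
\[
vy>-\delta\quad\text{and}\quad y^{p^m}\in u+K+\cM_M\,.
\]
We show by induction that each $U_m$ spans an infinite-dimensional $k^p$-vector space. This holds for $U_0=k$.

Assume it for $m$, set $q=p^m$, and choose $k^p$-linearly independent elements $u_j\in U_m$, $j\in\N$. Write
\[
y_j^q\>=\>u_j+f_j+r_j\quad\text{with }y_j\in M,\ \ vy_j^q>-1/j,\ \ f_j\in K,\ \ r_j\in\cM_M\,.
\]
Then also $vf_j>-1/j$. Choose rationals $\gamma_j$ that increase strictly to $0$ and satisfy $\gamma_j+vr_j\geq0$, and set $\delta_j:=\gamma_j-1/j$.

Fix an infinite set $I\subseteq\N$ and consider the test series $\xi=\sum_{j\in I}u_jt^{\gamma_j}$. Since chains of balls in $M$ and in $K$ have common points, there are $y\in M$ and $f\in K$ such that for all $n$, the elements
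\[
Y_n:=y-\sum_{j\in I,\,j<n}y_jt^{\gamma_j/q},\qquad
F_n:=f-\sum_{j\in I,\,j<n}f_jt^{\gamma_j}
\]
satisfy $vY_n\geq\delta_n/q$ and $vF_n\geq\delta_n$. Further, set
\[
C_n:=c(\xi)-\sum_{j\in I,\,j<n}u_jt^{\gamma_j}\in L,\qquad z_n:=Y_n^q-F_n-C_n\,.
\]
Then $vz_n\geq\delta_n$. For $n'>n$, the difference $z_n-z_{n'}$ is a sum of terms $r_jt^{\gamma_j}\in\cO_M$. Hence $vz_n\geq\delta_{n'}$ for all $n'>n$, that is, $z_n\in\cO_M=k+\cM_M$. It follows that $z_n^p\in K+\cM_M$. From $C_n\in N+\varepsilon(\xi)+\cM_\Omega$ we get $C_n^p\in\varepsilon(\xi)^p+K+\cM_L$. Consequently,
\[
Y_n^{pq}\>=\>z_n^p+F_n^p+C_n^p\>\in\>\varepsilon(\xi)^p+K+\cM_M\,.
\]
As $\delta_n\to0$, this proves that $\varepsilon(\xi)^p\in U_{m+1}$. Letting $I$ run through infinitely many disjoint sets and using (\ref{epsind}), we complete the induction.

Suppose that $M|K$ were of bounded degree. By Lemma~\ref{bdd}, some $M^{p^m}$ would lie in a finite subextension $S|K$. Then $U_m\subseteq Sv$, although $Sv$ is finite over $Kv=k^p$. This is a contradiction. So Lemma~\ref{closed} and Theorem~\ref{dich} give $\trdeg M|L=\trdeg M|K=|M|$.

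\sn
\underline{Subfields of $K^{1/p}$}. Now let $K$ be any maximal field of positive characteristic and $K\subseteq L\subseteq K^{1/p}$. Choose $L'$ maximal among the immediate extensions of $L$ within $K^{1/p}$. A pseudo Cauchy sequence in $L'$ without a pseudo limit in $L'$ would have one in $K^{1/p}$, and by Lemma~\ref{pimm} this would generate a proper immediate extension of $L'$. So $L'$ is a maximal field, and it is algebraic over $L$.
\end{proof}

\section{Descent of maximality}
For Theorem~\ref{class} we need to pass from a maximal field to a subfield over which it has bounded degree. In rank $1$, the next lemma reflects the known fact that quotients of spherically complete normed spaces are spherically complete (see \cite{vR}).

\begin{lemma}\label{lift}
Take a finite extension $(N|K,v)$ with $N$ maximal, and a nonzero $K$-linear map $T:N\to K$. Let $\Sigma$ be the set of values of the nonzero elements of $J:=T(\cO_N)$, and consider the convex subgroup $H:=\{\delta\in vK\mid\delta+\Sigma=\Sigma\}$. If $K_H$ is maximal, then so is $K$.
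\end{lemma}
\begin{proof}
Note that $\Sigma$ is a final segment of $vK$, since $J$ is an $\cO_K$-module. By a \emph{nest} of length $\lambda$ in a $K$-vector space we mean a decreasing family $(C_i)_{i<\lambda}$ of cosets of $\cO_K$-submodules, where $\lambda>0$ is an ordinal. Suppose that $K$ is not maximal. Then some nest in $K$ has empty intersection. Let $\kappa$ be the least length of such a nest. It is a limit ordinal.

We first observe that every nest of length less than $\kappa$ in a finite-dimensional $K$-vector space $V$ has a common point. For $V\neq0$, take a linear surjection $\pi:V\to K$. The sets $\pi(C_i)$ have a common point $z$. The sets $C_i\cap\pi^{-1}(z)$ form a translate of a nest in $\ker\pi$, and we conclude by induction on the dimension.

Now take a nest $(C_i)_{i<\kappa}$ in $K$ with empty intersection. By the minimality of $\kappa$, its cofinal subfamilies again have length $\kappa$, so we may assume that it is strictly decreasing. For $c\in C_{i+1}$ and $d\in C_i\setminus C_{i+1}$, the ball $B_i:=B(c,v(d-c))$ satisfies $C_{i+1}\subseteq B_i\subseteq C_i$. So we have a nest $(B_i)_{i<\kappa}$ of balls with empty intersection. By Lemma~\ref{coarse}, their radii $\gamma_i$ do not eventually lie in one coset of $H$. Keeping only the first ball for each coset, we may assume that $0<\gamma_{i+1}-\gamma_i\notin H$ for all $i$.

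By the definition of $H$, there is $\beta_i\in vK\setminus\Sigma$ with $\beta_i+\gamma_{i+1}-\gamma_i\in\Sigma$. Take $b_i\in K$ of value $\gamma_i-\beta_i$. Then $vb_i+\Sigma$ contains $\gamma_{i+1}$ but not $\gamma_i$. Choosing $c_i\in B_{i+1}$, we obtain
\[
B_{i+1}\>\subseteq\>D_i:=c_i+b_iJ\>\subsetneq\>B_i\,.
\]
Thus the $D_i$ decrease strictly and have empty intersection. In particular, the values $vb_i$ increase.

By recursion on $j<\kappa$ we choose $x_j\in N$ with $T(x_j)=c_j$ and $x_j\in x_i+b_i\cO_N$ for all $i<j$. For $j=0$ we use that $T$ is onto. For $j>0$, the sets
\[
(x_i+b_i\cO_N)\cap T^{-1}(c_j)\qquad(i<j)
\]
are nonempty, because $c_j\in D_i=T(x_i+b_i\cO_N)$. They form a nest of length $j<\kappa$ in the $K$-vector space $N$, so they have a common point $x_j$.

The balls $x_i+b_i\cO_N$, $i<\kappa$, form a chain in the maximal field $N$. If $x$ is a common point, then $T(x)$ lies in every $D_i$, a contradiction.
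\end{proof}

\begin{proposition}\label{descent}
Take an extension $(N|K,v)$ of bounded degree. Assume that $K$ is henselian, and that $N$ is maximal and satisfies (\ref{fin}). Then $N|K$ is finite and $K$ is maximal.
\end{proposition}
\begin{proof}
Let $S$ be the separable closure of $K$ in $N$, which is finite over $K$ by Lemma~\ref{bdd}. If $S\neq N$, then the characteristic is positive, $N^q\subseteq S$ for a power $q$ of $p$, and $N|N^{pq}$ is finite by Lemma~\ref{pdeg}. So $N|K$ is finite in all cases. Moreover, if $S\neq N$, then $S$ is maximal, being finite over $N^q$. It also satisfies (\ref{fin}), by the fundamental inequality for the finite extension $S|S^p$.

We show that $K$ is maximal by induction on $n=[N:K]$. By what we have just seen, an inseparable extension can be replaced by one of smaller degree. So we assume that $N|K$ is separable, and we apply Lemma~\ref{lift} to the trace $T$. As $K$ is henselian, $J\subseteq\cO_K$. It remains to show that $K_H$ is maximal.

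Let $H'$ be the convex hull of $H$ in $vN$, and $w$ the corresponding coarsening. The extension $N_{H'}|K_H$ has degree at most $n$. The field $K_H$ is henselian, and $N_{H'}$ is maximal by Lemma~\ref{coarse}. It satisfies (\ref{fin}) because $H'/pH'$ embeds in $vN/pvN$. If $N_{H'}|K_H$ has degree less than $n$ or is inseparable, then $K_H$ is maximal by the induction hypothesis.

Suppose then that $N_{H'}|K_H$ is separable of degree $n$. A basis of this extension lifts to a basis of the valuation ring of $(N,w)$ over that of $(K,w)$. Hence $T$ reduces to the trace of $N_{H'}|K_H$, which is nonzero. So there is $y\in N$ with $wy=0=wT(y)$. After multiplying $y$ by an element of $K$ with a suitable value in $H$, we may assume that $y\in\cO_N$. Then $vT(y)\in H\cap\Sigma$, whence $0\in\Sigma$ and $J=\cO_K$. This forces $H=0$. So $K_H$ is trivially valued and hence maximal.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{class}]
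a) Every maximal immediate extension $M$ of $L$ contains a copy of the henselian field $K:=(L^h)^c$ as a closed subfield. If $K$ is maximal, then $M=K$. In view of Theorem~\ref{dich}, it suffices to show that $K$ is maximal whenever $M|K$ is of bounded degree.

In characteristic $0$ and rank $1$, the extension $M|K$ is then finite. We apply Lemma~\ref{lift} to the trace. Since $0\neq J\subseteq\cO_K$, we have $H\neq vK$. So $H=0$, and $K$ is maximal.

Now assume (\ref{locfin}) and take a chain of balls in $K$. We may assume that it has a largest member, of radius $\gamma$. If the radii are unbounded, then the chain has a common point because $K$ is complete. Otherwise they lie in an interval $[\gamma,\gamma+\delta]$ with $\delta>0$. Let $H$ be the smallest convex subgroup containing $\delta$. Every coset of $pH$ in $H$ meets $[0,p\delta]$, and $H\cap pvK=pH$. So $H/pH$ is finite by (\ref{locfin}). Therefore the maximal field $M_H$ satisfies (\ref{fin}). By the fundamental inequality, $M_H|K_H$ is of bounded degree. Proposition~\ref{descent} shows that $K_H$ is maximal, and by Lemma~\ref{coarse} our chain has a common point.

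\smallskip
b) We use the type of example found in \cite[Theorems~1.4 and~1.5]{BK}, which goes back to Nagata. As (\ref{locfin}) fails, $k$ has positive characteristic. In $M:=k((\Gamma))$, let $K_0$ be the field generated over $M^p$ by all monomials $bt^\gamma$, and let $K$ be its closure. Then $M|K$ is immediate and purely inseparable. The field $K$ is complete, and it is henselian because it is algebraic over $M^p$.

Each element of $K_0$ is a finite $M^p$-linear combination of monomials. So its support meets only finitely many cosets of $p\Gamma$, and its coefficients span a finite-dimensional $k^p$-vector space. The same is then true for every element of $K$ with bounded support.

If some bounded subset of $\Gamma$ meets infinitely many cosets of $p\Gamma$, then it contains a strictly monotone sequence $(\gamma_j)$ of pairwise incongruent elements. Changing signs if necessary, we may assume that the sequence increases. Then $\sum_j t^{\gamma_j}\notin K$. Otherwise, there are infinitely many $k^p$-linearly independent $b_j\in k$. Not being cyclic, $\Gamma$ is non-archimedean or densely ordered, so it contains a bounded strictly increasing sequence $(\gamma_j)$. Then $\sum_j b_jt^{\gamma_j}\notin K$. In both cases $K\neq M$, so $K$ is not maximal.
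\end{proof}

We end with the
\begin{proof}[\bf Proof of Corollary~\ref{two}]
Take maximal immediate extensions $M$ and $M'$ of $L$. By Lemma~\ref{HB}, the embedding of $L^c$ in $M'$ extends to an $L^c$-linear map $\varphi:M\to M'$ with $v\varphi(x)\geq vx$ for all $x$. For $x\neq0$ there is $c\in L$ with $v(x-c)>vc$. Then $v(\varphi(x)-c)>vc$, so $\varphi(x)\neq0$. Thus $\varphi$ is injective, and by symmetry,
\[
|M|=|M'|\quad\text{and}\quad[M:L^c]=[M':L^c].
\]
By Theorem~\ref{dich}, $\trdeg M|L$ equals $\trdeg L^c|L$ if $M|L^c$ is of bounded degree, and it equals $|M|$ otherwise. In characteristic $0$, the first case means that $[M:L^c]$ is finite, which does not depend on $M$. Under (\ref{locfin}), the last assertion follows from Theorem~\ref{class}.
\end{proof}

\end{document}
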